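\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Traces with different exponents]{Traces of Sobolev spaces with derivatives in different Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trace space, on a coordinate subspace of any codimension, of the anisotropic Sobolev space defined by $u\in L^{p_0}$ and $\pd_j^{l_j}u\in L^{p_j}$. The orders $l_j$ and the exponents $1\le p_j<\infty$ are arbitrary, subject to the usual subcriticality condition in the normal variables. The trace space is an explicit Besov space with its own integrability exponent in each direction. Outside the classical equal exponent cases, it admits no bounded linear extension operator. On the half-space we also solve the trace problem for general finite families of mixed derivatives, each measured in its own reflexive mixed Lebesgue norm. The boundary data are characterized by conditions that involve only two of the derivatives at a time.
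\end{abstract}

\maketitle

\section{Introduction}

Our subject is the boundary values of functions whose derivatives have different integrability. We start with the classical setting. Let $1\le n<d$, write points of $\R^d$ as $(x,y)\in\R^n\times\R^{d-n}$, and let $N=\{n+1,\dots,d\}$ be the set of normal indices. Fix integers $l_1,\dots,l_d\ge1$ and exponents $p_0,\dots,p_d\in[1,\infty)$. With the convention $l_0=0$, $\pd_0^{l_0}u=u$, set
\[
E(u)=\sum_{j=0}^d\|\pd_j^{l_j}u\|_{p_j}^{p_j},\qquad W=\{u:E(u)<\infty\},\qquad \|u\|_W=\sum_{j=0}^d\|\pd_j^{l_j}u\|_{p_j}.
\]
The trace problem asks for the set of restrictions $u(\cdot,0)$ of functions $u\in W$. We put
\begin{equation}\label{kappa}
\lambda=\sum_{a\in N}\frac1{l_a},\qquad \kappa=1-\sum_{a\in N}\frac1{l_ap_a},\qquad\text{and assume }\kappa>0 .
\end{equation}
If all $p_j$ equal $p$, the trace space is the anisotropic Besov space $B_{p,p}^{\kappa l_1,\dots,\kappa l_n}(\R^n)$, and there is a bounded linear extension operator. This goes back to Gagliardo \cite{Gag} for first derivatives; see \cite{BIN} for the general case.

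Classes with derivatives in different metrics were studied by Nikol'ski\u\i\ \cite{Nik} in 1958, and their embedding theory is developed in Besov--Il'in--Nikol'ski\u\i\ \cite{BIN}. Embedding theorems give necessary conditions on the trace. As far as we know, the exact trace space has not been identified for general exponents. The closest results are of three kinds.

First, if only two derivatives are prescribed and the codimension is one, the trace space is a real interpolation space, by Lions--Peetre \cite{LP} and Peetre \cite{Pee}. Agresti--Lindemulder--Veraar \cite{ALV} extended the trace embedding for such pairs to fractional orders. Second, Denk--Gmeineder--Stephan \cite{DGS} recently determined the traces of $W^{1,p}\cap L^q$. There all derivatives are of first order and share one exponent. Their extension is nonlinear, and they note that they did not reach the optimal result with a linear one. Third, larger families of derivatives have been treated when they share one norm. See Denk--Saal--Seiler \cite{DSS} and Neuttiens--Sauer \cite{NS} for Newton polygon spaces, and Weidemaier \cite{Wei}, Denk--Hieber--Pr\"uss \cite{DHP} and Johnsen--Sickel \cite{JS} for mixed norms.

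The difficulty with different exponents is that no anisotropic scaling is singled out. A bump of height $c$ on a box with sides $h_j$ has energy density $(ch_j^{-l_j})^{p_j}$ in direction $j$. The shape that balances these densities depends on their common value, and the resulting two-parameter family of boxes is not nested. We handle one density at a time, so that the boxes are nested at each step, and then add up the contributions of all densities.

To state the result, let $L=\max_jl_j$ and let $\delta^L_{i,\eta}$ be the difference of order $L$ with step $\eta$ in the variable $x_i$. For $0\le i\le n$ put
\begin{equation}\label{rs}
r_i=\kappa p_i+\lambda,\qquad s_i=\kappa l_ip_i/r_i ,
\end{equation}
and define $T(g)=\sum_{i=0}^nT_i(g)$, where
\[
T_0(g)=\|g\|_{r_0}^{r_0},\qquad T_i(g)=\int_\R\|\delta^L_{i,\eta}g\|_{r_i}^{r_i}\,\frac{d\eta}{|\eta|^{1+s_ir_i}}\quad(1\le i\le n).
\]
Let $B=\{g:T(g)<\infty\}$, with norm $\sum_iT_i(g)^{1/r_i}$.

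\begin{thm}[Pure derivatives]\label{thm1}
Assume \eqref{kappa}. The restriction $u\mapsto u(\cdot,0)$ extends from $W\cap C^\infty$ to a bounded operator $\Tr$ of $W$ onto $B$. For every $g\in B$,
\begin{equation}\label{main}
\inf\{E(u):u\in W,\ \Tr u=g\}\approx T(g),
\end{equation}
with constants depending only on $d$ and the numbers $l_j,p_j$.
\end{thm}

\textit{Comments on Theorem \ref{thm1}}:
\begin{enumerate}[(i)]
\item For equal exponents, $r_i=p$ and $s_i=\kappa l_i$, which is the classical theorem. For first derivatives and $d=n+1$, we get $r_i=1+p_i(1-1/p_d)$ and, for $i\ge1$, $s_i=1-1/r_i$.
\item The exponents may be arbitrarily far apart, and any of them may equal $1$.
\item For $d=n+1$ the theorem also holds on the half-space, by reflection.
\item If $\kappa<0$ there is no trace. Indeed, a bump with normal sides $\ep^{1/(l_ap_a)}$ has fixed boundary values and energy tending to $0$ with $\ep$. We do not treat the limiting cases $\kappa=0$ and $p_j=\infty$.
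\end{enumerate}

\begin{thm}[Linear extension operators]\label{thm2}
Assume \eqref{kappa}, and suppose that $\Tr:W\to B$ has a bounded linear right inverse. Then $p_1=\dots=p_d=p$ for some $p$, and either $p_0=p$ or
\begin{equation}\label{crit}
\frac1{p_0}=\frac1p-\Big(\sum_{j=1}^d\frac1{l_j}\Big)^{-1}.
\end{equation}
\end{thm}

\textit{Comments on Theorem \ref{thm2}}:
\begin{enumerate}[(i)]
\item The two alternatives are the classical inhomogeneous space and the classical homogeneous space, since \eqref{crit} defines the Sobolev exponent.
\item In particular, for $p>1$ and $q\notin\{p,p^*\}$, an optimal extension into $\dot W^{1,p}\cap L^q(\R^d_+)$ cannot be linear. Compare \cite{DGS}.
\end{enumerate}

Our last theorem allows mixed derivatives, mixed norms and normal derivatives on the boundary. It has its own notation. Let $y\in\R_+$, and let $\mathcal J$ be a finite set. For $j\in\mathcal J$ fix a multi-index $\alpha_j$, an integer $l_j\ge0$, and exponents $\bp_j\in(1,\infty)^n$, $q_j\in(1,\infty)$. Let $\mathcal W$ be the space with norm
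\[
\|u\|_{\mathcal W}=\sum_{j\in\mathcal J}\|\pd_x^{\alpha_j}\pd_y^{l_j}u\|_{X_j},\qquad X_j=L^{\bp_j}\big(\R^n;L^{q_j}(\R_+)\big),
\]
where $L^{\bp}$ is the mixed norm space with $x_1$ integrated first. We assume that $u$ and $\pd_y^Lu$ are among the derivatives listed, where $L=\max_jl_j\ge1$. Then $\pd_y^\nu u(x,0)$ is defined for a.e.\ $x$ when $0\le\nu<L$.

Fix such a $\nu$, and put $w_j=l_j-\nu-1/q_j$. Call $(i,j)$ a \emph{$\nu$-pair} if $l_i\le\nu<l_j$, that is, if $w_i<0<w_j$. For a $\nu$-pair let $\theta=w_j/(w_j-w_i)$ and
\begin{equation}\label{pair}
\alpha=\theta\alpha_i+(1-\theta)\alpha_j,\qquad \frac1q=\frac\theta{q_i}+\frac{1-\theta}{q_j},\qquad \frac1\bp=\frac\theta{\bp_i}+\frac{1-\theta}{\bp_j}.
\end{equation}
With the product Littlewood--Paley operators $\Delta_k$, $k\in\Z^n$, of Section \ref{sec2}, define
\begin{equation}\label{ab}
a_b(x)=\Big(\sum_{k\cdot(\alpha_i-\alpha_j)=b}|2^{k\cdot\alpha}\Delta_kg(x)|^2\Big)^{1/2},\qquad [g]^\nu_{ij}=\big\|(a_b)_{b\in\Z}\big\|_{L^\bp(\R^n;\ell^q)} .
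\end{equation}
For the pair formed by $u$ and $\pd_y^Lu$, this is an equivalent norm on a space $L^{\mathbf r_\nu}$. Let $Y_\nu$ consist of all $g\in L^{\mathbf r_\nu}$ for which $\|g\|_{Y_\nu}=\sum[g]_{ij}^\nu$, summed over all $\nu$-pairs, is finite.

\begin{thm}[General families of derivatives]\label{thm3}
The map $u\mapsto(\pd_y^\nu u(\cdot,0))_{0\le\nu<L}$ is bounded from $\mathcal W$ onto $Y_0\times\dots\times Y_{L-1}$. Every $(g_\nu)$ in this product has an extension $u$ with $\|u\|_{\mathcal W}\lec\sum_\nu\|g_\nu\|_{Y_\nu}$.
\end{thm}

\textit{Comments on Theorem \ref{thm3}}:
\begin{enumerate}[(i)]
\item Each condition involves two of the prescribed derivatives. No further condition arises from three or more of them.
\item Take time as the last tangential variable, and require $u\in L^p(\R;W^{2,q}(\R^m_+))$ and $\pd_tu\in L^{\tilde p}(\R;L^{\tilde q}(\R^m_+))$. By the Littlewood--Paley inequality, the space $Y_0$ is
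\[
L^p\big(\R;B^{2-1/q}_{q,q}(\R^{m-1})\big)\cap\dot F^\theta_{P,Q}\big(\R;L^Q(\R^{m-1})\big),\qquad \theta=\frac{2-1/q}{2-1/q+1/\tilde q},
\]
where $1/P=\theta/\tilde p+(1-\theta)/p$ and $1/Q=\theta/\tilde q+(1-\theta)/q$. For $(\tilde p,\tilde q)=(p,q)$ this is the space of \cite{Wei,DHP}.
\item Passing from pairs to the whole family is a form of Peetre's question whether interpolation commutes with intersection; see Maligranda \cite{Mal}. The commutation for lattices is a known principle, and the min--max choice \eqref{minmax} below is a version of it.
\end{enumerate}

Section \ref{sec2} contains the auxiliary inequalities. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}.

\section{Notation and preliminaries}\label{sec2}

All functions are real valued. Constants in $\lec$ and $\approx$ depend only on the dimensions, orders and exponents, and on auxiliary functions fixed once and for all. For a nonnegative sequence on $\Z$ or $\Z^N$ and $\ep>0$, put $a^*_m=\sum_{m'}2^{-\ep|m-m'|}a_{m'}$. Then
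\[
a_m\le a_m^*,\qquad a^*_{m'}\le2^{\ep|m-m'|}a^*_m,\qquad \|a^*\|_{\ell^q}\lec_\ep\|a\|_{\ell^q}.
\]
We use the discrete Hardy inequality in the following form. If $(G_m)_{m\in\Z}$ is an increasing family of sets with $|G_m|=c2^{\gamma m}$, $\gamma>0$, then for $1\le s<\infty$ and $a_m\ge0$,
\begin{equation}\label{hardy}
\Big\|\sum_ma_m\one_{G_m}\Big\|_s^s\le\sum_m|G_m|\Big(\sum_{m'\ge m}a_{m'}\Big)^s\lec\sum_m|G_m|\,a_m^s .
\end{equation}

The first lemma is the summation step of the Marcinkiewicz interpolation theorem.

\begin{lem}\label{lem:sum}
Let $1\le p<\infty$. If $\|f_t\|_s^s\le2^{ts/p}M_t$ for $t\in\Z$ and $s\in\{1,2p\}$, then $\|\sum_t|f_t|\|_p^p\lec\sum_t2^tM_t$.
\end{lem}

\begin{proof}
The case $p=1$ is immediate. Let $p>1$ and $\tau\in\Z$. Apply Chebyshev's inequality in $L^1$ to the terms $t>\tau$, and in $L^{2p}$ to the others. Together with H\"older's inequality for the second sum, this gives
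\[
2^\tau\Big|\Big\{\sum_t|f_t|>2^{\tau/p}\Big\}\Big|\lec\sum_{t>\tau}2^{(\tau-t)(1-1/p)}2^tM_t+\sum_{t\le\tau}2^{(t-\tau)/2}2^tM_t .
\]
Now sum over $\tau$.
\end{proof}

The next lemma replaces the maximal theorem in $L^1$. It is an elementary one-dimensional case of the weak type estimates of Cohen--Dahmen--Daubechies--DeVore \cite{CDDD}.

\begin{lem}\label{lem:bv}
Let $0\le\beta<1$, $\rho>0$, $\rho_t=\rho2^{-\beta t}$, and $0\le f\in L^1(\R)$. Then
\[
\sum_{t\in\Z}2^t\Big|\Big\{x:\int_{x-\rho_t}^{x+\rho_t}f>2^t\rho_t\Big\}\Big|\lec_\beta\|f\|_1 .
\]
\end{lem}

\begin{proof}
Let $I_t(z)$ be the dyadic interval containing $z$ with length in $[\rho_t,2\rho_t)$. Put $q_t(z)=2^t\rho_t/\int_{I_t(z)}f\in(0,\infty]$. If $x$ lies in the $t$-th set, then $q_t<3$ on $I_t(x)$ or on one of its two neighbours. Hence the $t$-th term is $\lec\int_{\{q_t<3\}}q_tf$. Since $I_{t+1}(z)\subset I_t(z)$, we have $q_{t+1}\ge2^{1-\beta}q_t$. Therefore $\sum_tq_t\one_{\{q_t<3\}}\lec1$.
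\end{proof}

The following is a sequence form of the method of means with two exponents \cite{LP,Pee}.

\begin{lem}\label{lem:seq}
Let $0<\theta<1$, $\delta>0$, $1\le q_0,q_1<\infty$ and $1/q=\theta/q_0+(1-\theta)/q_1$. Put $\rho(b,m)=2^{b+\delta m}$, and let $(a_b)_{b\in\Z}$ be nonnegative.
\begin{enumerate}[(i)]
\item Let $A\in\ell^{q_0}$ and $A'\in\ell^{q_1}$ be nonnegative, with $a_b\le\rho(b,m)^{\theta-1}A_m+\rho(b,m)^\theta A'_m$ for all $b,m\in\Z$. Then $\|a\|_q\lec\|A\|_{q_0}^\theta\|A'\|_{q_1}^{1-\theta}$.
\item Let $F_0,F_1>0$ and $\|a\|_q=F_0^\theta F_1^{1-\theta}$. There is a map $\mu:\Z\to\Z$, taking each value a bounded number of times, such that $\rho_b=\rho(b,\mu(b))$ satisfies
\[
\|(\rho_b^{1-\theta}a_b)_b\|_{q_0}\lec F_0,\qquad \|(\rho_b^{-\theta}a_b)_b\|_{q_1}\lec F_1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $A=0$ or $A'=0$, let $m\to-\infty$ or $m\to\infty$ to get $a=0$. Otherwise replace $A,A'$ by their majorants with $\ep=\delta/4$. The function $\phi(m)=\log_2(A_m/A'_m)-\delta m$ then decreases by an amount in $[\delta/2,3\delta/2]$ at each step. For each $b$ choose $m$ with $|b-\phi(m)|\le\delta$. Each $m$ is chosen at most $2\delta+1$ times. Moreover $\rho(b,m)\approx A_m/A'_m$, so $a_b\lec A_m^\theta(A'_m)^{1-\theta}$. H\"older's inequality finishes the proof.

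(ii) Let $\tilde a=a^*/\|a\|_q$ with $\ep=1/(4q)$. Put $V_b=F_0\tilde a_b^{q/q_0}$ and $V'_b=F_1\tilde a_b^{q/q_1}$. Then $a_b\le V_b^\theta(V'_b)^{1-\theta}$, $\|V\|_{q_0}\lec F_0$ and $\|V'\|_{q_1}\lec F_1$. Define
\[
\mu(b)=\big\lfloor\delta^{-1}\big(\log_2(V_b/V'_b)-b\big)\big\rfloor .
\]
The logarithm changes by at most $1/4$ at each step, so $\mu$ has bounded multiplicity. Since $\rho_b\approx V_b/V'_b$, we get $\rho_b^{1-\theta}a_b\lec V_b$ and $\rho_b^{-\theta}a_b\lec V'_b$.
\end{proof}

Finally, fix an even $\vartheta\in C_c^\infty(\R\setminus\{0\})$ with $\sum_{m\in\Z}\vartheta(2^{-m}\cdot)=1$ away from $0$. For $k\in\Z^n$, let $\Delta_k$ have symbol $\prod_i\vartheta(2^{-k_i}\xi_i)$. Let $\tilde\Delta_k$ be defined in the same way from an even function in $C_c^\infty(\R\setminus\{0\})$ that equals $1$ on the support of $\vartheta$. We need the Littlewood--Paley inequalities in mixed norms, due to Lizorkin \cite{Liz}.

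\begin{lem}\label{lem:LP}
Let $X$ be $L^\bp(\R^n)$ or $L^\bp(\R^n;L^q(\R_+))$, with all exponents in $(1,\infty)$. Let $Z_k$ have symbol $\prod_i\zeta_i(2^{-k_i}\xi_i)$, where $\zeta_i\in C_c^\infty(\R\setminus\{0\})$. Then
\[
\Big\|\Big(\sum_k|Z_kf|^2\Big)^{1/2}\Big\|_X\lec\|f\|_X,\qquad \Big\|\sum_kZ_kf_k\Big\|_X\lec\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_X ,
\]
and $\sum_k\Delta_kf=f$ in $X$.
\end{lem}

The first inequality also follows by applying the vector-valued Mikhlin theorem \cite[Chapter 5]{HNVW} to $\sum_m\pm\zeta_i(2^{-m}\xi_i)$ in each variable, and then Khintchine's inequality. The second one is its dual.

\section{The case of pure derivatives}\label{sec3}

In this section $i$ is a tangential index or $0$, and $a$ is a normal index. We attach a box to each energy density $2^t$ and each height $2^\si$. Its sides, its normal volume and its energy per unit tangential volume are
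\[
h_j(t,\si)=2^{(\si-t/p_j)/l_j}\quad(1\le j\le d),\qquad v(t,\si)=\prod_{a\in N}h_a,\qquad \omega(t,\si)=2^tv(t,\si).
\]
The definitions \eqref{kappa} and \eqref{rs} give
\begin{equation}\label{omega}
2^\si h_j^{-l_j}=2^{t/p_j},\qquad \omega=2^{\lambda\si+\kappa t}=2^{\si r_i}h_i^{-s_ir_i}\quad(1\le i\le n).
\end{equation}
In sums, $t$ and $\si$ are integers.

\subsection{Trace estimate}
Let $u\in W\cap C^\infty$ and $g=u(\cdot,0)$. This subsection also applies to $n=0$, when $\R^n$ is a point of measure one.

Choose $K\in C_c^\infty(1,2)$ with $\int K=1$ and $\int z^kK(z)\,dz=0$ for $1\le k<L$. For $m\in\Z^N$ let $Q_m=\prod_a(2^{m_a-1},2^{m_a+1})$, and put
\[
w_m(x)=\int u(x,y)\prod_a2^{-m_a}K(2^{-m_a}y_a)\,dy,\qquad F_m(x)=\int_{Q_m}\sum_a|\pd_a^{l_a}u(x,y)|^{p_a}dy .
\]
The boxes $Q_m$ have bounded overlap, so $\sum_m\int F_m^*\,dx\lec_\ep E(u)$. Let $m(t,\si)$ have coordinates $\lfloor\log_2h_a(t,\si)\rfloor$.

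\begin{lem}\label{lem:horn}
Fix $\ep$ sufficiently small. If $F^*_{m(t,\si)}(x)\le\omega(t,\si)$, then $|g(x)-w_{m(t,\si)}(x)|\lec2^\si$.
\end{lem}

\begin{proof}
Let $m'$ be obtained from $m$ by lowering $m_a$ by one. In the variable $y_a$, the kernel of $w_m-w_{m'}$ has vanishing moments of all orders below $L$. Integrating by parts $l_a$ times and using H\"older's inequality, we get
\begin{equation}\label{step}
|w_m-w_{m'}|\lec2^{m_al_a}(F_m/|Q_m|)^{1/p_a}.
\end{equation}
Consider the parameters $(t_k,\si_k)=(t+\lambda k/\kappa,\si-k)$, $k\ge0$, along which $\omega$ is constant. The coordinates of $m^k=m(t_k,\si_k)$ decrease to $-\infty$ in bounded steps. For $m$ between $m^{k+1}$ and $m^k$ we have $F_m(x)\lec2^{C\ep k}\omega$ and $|Q_m|\approx2^{-t_k}\omega$. Hence \eqref{step} and \eqref{omega} give
\[
|w_{m^k}(x)-w_{m^{k+1}}(x)|\lec2^{\si-k+C\ep k}.
\]
Take $C\ep\le1/2$ and sum over $k$, noting that $w_{m^k}(x)\to g(x)$.
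\end{proof}

\begin{lem}\label{lem:direct}
We have $T(g)\lec E(u)$.
\end{lem}

\begin{proof}
With $m=m(t,\si)$, $h_i=h_i(t,\si)$ and the unit vectors $\mathbf e_i$, define
\begin{gather*}
\Omega_{t,\si}=\{F_m^*>\omega(t,\si)\},\qquad \Omega^0_{t,\si}=\{|w_m|>2^{t/p_0}\},\\
\Omega^i_{t,\si}=\Big\{x:\frac1{h_i}\int_0^{l_ih_i}|\pd_i^{l_i}w_m(x+z\mathbf e_i)|\,dz>2^{t/p_i}\Big\}\quad(1\le i\le n).
\end{gather*}
We claim that, for $0\le i\le n$,
\begin{equation}\label{bad}
\sum_{t,\si}\omega(t,\si)\big(|\Omega_{t,\si}|+|\Omega^i_{t,\si}|\big)\lec E(u).
\end{equation}
Fix $m$, and let $\sum'$ run over the pairs with $m(t,\si)=m$. For each $t$ there are boundedly many such $\si$, and $\omega\approx2^t|Q_m|$. Summing a geometric series gives $\sum'\omega\one_{\Omega_{t,\si}}\lec F_m^*$. Next,
\begin{equation}\label{bad2}
{\sum}'\,2^t|\Omega^i_{t,\si}|\lec\|\pd_i^{l_i}w_m\|_{p_i}^{p_i}\lec\frac1{|Q_m|}\int_{\R^n\times Q_m}|\pd_i^{l_i}u|^{p_i}.
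\end{equation}
The first inequality is clear for $i=0$. For $i\ge1$ and $p_i>1$ it is the maximal theorem in the variable $x_i$. For $i\ge1$ and $p_i=1$ we have
\[
h_i^{l_i}=h_d^{l_d}2^{-t(1-1/p_d)}\approx2^{m_dl_d}2^{-t(1-1/p_d)},
\]
so Lemma \ref{lem:bv} applies on each line, with $\beta=(1-1/p_d)/l_i$. Multiplying \eqref{bad2} by $|Q_m|$ and summing over $m$ proves \eqref{bad}.

Let $1\le i\le n$ and $0<\eta\le h_i(t,\si)$. Outside $\Omega^i_{t,\si}$ we have $|\delta^{l_i}_{i,\eta}w_m|\lec h_i^{l_i}2^{t/p_i}=2^\si$. Together with Lemma \ref{lem:horn}, this gives
\[
|\{|\delta^L_{i,\eta}g|>C2^\si\}|\le(L+1)\big(|\Omega_{t,\si}|+|\Omega^i_{t,\si}|\big).
\]
For $2^{b-1}<\eta\le2^b$ take $\si=\lceil t/p_i\rceil+bl_i$, so that $2^b\le h_i<2^{b+1}$. As $t$ varies, $\si$ takes every integer value. By \eqref{omega},
\[
\eta^{-s_ir_i}\|\delta^L_{i,\eta}g\|_{r_i}^{r_i}\lec\sum_t\omega(t,\si)\big(|\Omega_{t,\si}|+|\Omega^i_{t,\si}|\big).
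\]
The map $(t,b)\mapsto(t,\si)$ is injective, so \eqref{bad} yields $T_i(g)\lec E(u)$.

For $i=0$ take $\si=\lceil t/p_0\rceil$. Then $\omega\approx2^{\si r_0}$, and $|g|\lec2^\si$ outside $\Omega_{t,\si}\cup\Omega^0_{t,\si}$. Thus $T_0(g)\lec E(u)$ as well.
\end{proof}

Mollification shows that $W\cap C^\infty$ is dense in $W$. So $\Tr:W\to B$ is well defined and bounded, and $T(\Tr u)\lec E(u)$. It also shows that $\Tr u=u(\cdot,0)$ when $u\in W$ is continuous.

\subsection{Extension estimate}
Let $g\in B$, $g\neq0$, have compactly supported Fourier transform. Then $g$ and all its derivatives are bounded.

Choose an even Schwartz function $\phi$ on $\R$ whose Fourier transform is supported in $[-1,1]$ and constant near $0$, with $\int\phi=1$. Put
\[
S_h^if=f-(-1)^L\int\phi(z)\,\delta^L_{i,hz}f\,dz .
\]
This is a convolution in $x_i$ whose kernel has $L^1$ norm independent of $h$. Its symbol vanishes for $h|\xi_i|>1$ and equals $1$ for $h|\xi_i|\le c_0$, with some $c_0>0$. Let
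\[
\Theta_{i,b}=\int(1+|z|)^{-s_ir_i-2}\,|\delta^L_{i,2^bz}g|\,dz .
\]
A change of variables and Jensen's inequality give
\begin{equation}\label{Theta}
|g-S^i_hg|\lec\Theta_{i,b}\quad(2^b\le h\le2^{b+2}),\qquad \sum_{b\in\Z}2^{-bs_ir_i}\|\Theta_{i,b}\|_{r_i}^{r_i}\lec T_i(g).
\end{equation}

We have $r_i\ge\kappa+\lambda\ge1$, and $r_i=1$ exactly when $p_i=1$ and $p_a=1$ for all $a\in N$. These indices need a separate step. Let
\[
I=\{0\le i\le n:r_i=1\},\qquad J=\{1,\dots,n\}\setminus I .
\]
If $0\notin I$, put $\bar p=p_0$ and $\Gamma=0$. If $0\in I$, put $\bar p=2$ and let $\Gamma$ be a large integer. In both cases $\bar r=\kappa\bar p+\lambda>1$. When $0\in I$ we have $g\in L^1\cap L^\infty$, so in both cases we can arrange that
\begin{equation}\label{Gamma}
2^{-\kappa\bar p\Gamma}\|g\|_{\bar r}^{\bar r}\le T(g).
\end{equation}
No implicit constant below depends on $\Gamma$.

Each density $2^t$ has its own Littlewood--Paley decomposition. Let $\si_t=\lfloor t/\bar p\rfloor+\Gamma$ and $S_{t,\si}=\prod_{i\in J}S^i_{h_i(t,\si)}$. Define
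\[
D_{t,\si}=S_{t,\si}-S_{t,\si+1}\ \ (\si<\si_t),\qquad D_{t,\si_t}=S_{t,\si_t},\qquad D_{t,\si}=0\ \ (\si>\si_t).
\]
If $f$ has bounded spectrum in the variables $x_i$, $i\in J$, then $f=\sum_\si D_{t,\si}f$ is a finite sum. By the support properties of the symbols, there is a constant $k_0$ such that
\begin{equation}\label{orth}
D_{t,\si}D_{t',\si'}=0\qquad\text{if }|t-t'|\le1\text{ and }|\si-\si'|>k_0 .
\end{equation}
Thus $\tilde D_{t,\si}=\sum_{|\si'-\si|\le k_0}D_{t,\si'}$ satisfies $\tilde D_{t,\si}D_{t,\si}=D_{t,\si}$.

We now threshold, as in the interpolation theory of Besov spaces \cite{DP}. With $\tau_c(s)=\operatorname{sgn}(s)(|s|-c)_+$, put
\[
g_t=\sum_\si\tilde D_{t,\si}\tau_{2^\si}(D_{t,\si}g),\qquad M_t=\sum_\si v(t,\si)\int\big(2^{-\si}|D_{t,\si}g|-1\big)_+dx .
\]

\begin{lem}\label{lem:M}
We have $\sum_t2^tM_t\lec T(g)$.
\end{lem}

\begin{proof}
For $r>1$ and $A\ge0$,
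\begin{equation}\label{geo}
\sum_{\si\in\Z}2^{\si r}(2^{-\si}A-1)_+\lec A^r .
\end{equation}
Consider first the terms $\si=\si_t$. We have $\omega(t,\si_t)\approx2^{-\kappa\bar p\Gamma}2^{\bar r\si_t}$, and $\si_t$ takes each value boundedly many times. By Jensen's inequality, $D_{t,\si_t}g$ may be replaced by $Cg$ in the integral. So these terms contribute $\lec T(g)$, by \eqref{geo} and \eqref{Gamma}.

For $\si<\si_t$, write $D_{t,\si}=(1-S_{t,\si+1})-(1-S_{t,\si})$ and telescope the products. By \eqref{Theta}, $|D_{t,\si}g|$ is at most a bounded sum of convolutions of probability measures with the functions $C\Theta_{i,b}$, where $i\in J$ and $b=\lfloor\log_2h_i(t,\si)\rfloor$. Convexity and \eqref{omega} give
\[
\omega(t,\si)\int\big(2^{-\si}|D_{t,\si}g|-1\big)_+\lec\sum_{i\in J}2^{-bs_ir_i}\,2^{\si r_i}\int\big(C2^{-\si}\Theta_{i,b}-1\big)_+ .
\]
For fixed $i$, each pair $(b,\si)$ arises from boundedly many $t$. Since $r_i>1$ for $i\in J$, we conclude by \eqref{geo} and \eqref{Theta}.
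\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-1/2,1/2]$, and define
\[
f_{t,\si}=D_{t,\si}(g_t-g_{t+1}),\qquad u_t(x,y)=\sum_\si f_{t,\si}(x)\prod_{a\in N}\chi\Big(\frac{y_a}{h_a(t,\si)}\Big),\qquad U=\sum_tu_t .
\]

\begin{lem}\label{lem:U}
We have $\sum_{t,\si}\|f_{t,\si}\|_\infty<\infty$. The function $U$ is continuous, $U(\cdot,0)=g$, and
\begin{equation}\label{Uest}
\|\pd_j^{l_j}U\|_{p_j}^{p_j}\lec T(g)\qquad\text{for }j\in\{0,\dots,d\}\setminus I .
\end{equation}
\end{lem}

\begin{proof}
In the identity
\[
g-g_t=\sum_\si\tilde D_{t,\si}\big(D_{t,\si}g-\tau_{2^\si}(D_{t,\si}g)\big),
\]
the function in brackets is bounded by $2^\si$. Write $g_t-g_{t+1}=(g-g_{t+1})-(g-g_t)$ for the $L^\infty$ bound, and use the definition of $g_t$ for the $L^1$ bound. Then \eqref{orth} gives
\begin{equation}\label{two}
\|f_{t,\si}\|_\infty\lec2^\si,\qquad \sum_\si v(t,\si)2^{-\si}\|f_{t,\si}\|_1\lec M_t+M_{t+1}.
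\end{equation}
The same identity shows that $\|g-g_t\|_\infty\lec2^{\si_t}\to0$ as $t\to-\infty$. On the other hand, $\|D_{t,\si_t}g\|_\infty\lec\|g\|_\infty$, and for $\si<\si_t$,
\[
\|D_{t,\si}g\|_\infty\lec\sum_{i\in J}h_i^{l_i}\|\pd_i^{l_i}g\|_\infty=2^\si\sum_{i\in J}2^{-t/p_i}\|\pd_i^{l_i}g\|_\infty .
\]
So $g_t=0$ for large $t$. Since $f_{t,\si}=0$ for $\si>\si_t$, the series for $U$ converges absolutely and uniformly, and $U(\cdot,0)=\sum_t(g_t-g_{t+1})=g$.

Let $j\notin I$, $1\le s<\infty$ and $G_{t,\si}=\prod_a[-h_a,h_a]$. We have
\[
\|\pd_j^{l_j}u_t(\cdot,y)\|_{L^s(\R^n)}\lec2^{t/p_j}\sum_\si2^{-\si}\|f_{t,\si}\|_s\one_{G_{t,\si}}(y).
\]
For $j\in J$ this follows from Bernstein's inequality and \eqref{omega}. For $j\in N$ it follows by differentiating the cutoff, and for $j=0$ from $2^\si\le2^{t/p_0}$. By \eqref{two}, $(2^{-\si}\|f_{t,\si}\|_s)^s\lec2^{-\si}\|f_{t,\si}\|_1$. For fixed $t$ the boxes $G_{t,\si}$ are nested, with volume proportional to $2^{\lambda\si}$. Hence \eqref{hardy} and \eqref{two} give
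\[
\|\pd_j^{l_j}u_t\|_{L^s(\R^d)}^s\lec_s2^{ts/p_j}(M_t+M_{t+1}).
\]
Lemmas \ref{lem:sum} and \ref{lem:M} now yield \eqref{Uest}.
\end{proof}

If $I=\emptyset$, then $U$ is the desired extension. Otherwise we smooth it linearly in the remaining directions.

\begin{lem}\label{lem:corner}
If $I\ne\emptyset$, there is a continuous $u\in W$ with $u(\cdot,0)=g$ and $E(u)\lec T(g)$.
\end{lem}

\begin{proof}
Now $p_j=1$ for $j\in I\cup N$, $\kappa=1-\lambda$, and $s_i=\kappa l_i$ for $i\in I$. The normal sides $h_a=2^{\mu/l_a}$ depend only on $\mu=\si-t$. Put $\chi_\mu(y)=\prod_a\chi(2^{-\mu/l_a}y_a)$ and $f_\mu=\sum_tf_{t,t+\mu}$. Then $U=\sum_\mu f_\mu\chi_\mu$ and $g=\sum_\mu f_\mu$. Since $2^{t-\si}v(t,\si)=2^{-\kappa\mu}$, we obtain from \eqref{two} and Lemma \ref{lem:M} that
\begin{equation}\label{fmu}
\sum_\mu2^{-\kappa\mu}\|f_\mu\|_1\lec T(g).
\end{equation}
The functions $\psi_\mu=\chi_\mu-\chi_{\mu-1}$ sum to $1$ for $y\ne0$. The support of $\psi_\mu$ lies in $\{2^{\mu-L-1}\le\max_a|y_a|^{l_a}\le2^\mu\}$, a set of measure $\lec2^{\lambda\mu}$. Let
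\[
P_\mu=\prod_{i\in I\setminus\{0\}}S^i_{2^{\mu/l_i}},
\]
except that $P_\mu=0$ when $0\in I$ and $\mu>0$. Define $u(\cdot,0)=g$ and, for $y\ne0$,
\[
u(\cdot,y)=\sum_\mu\psi_\mu(y)P_\mu U(\cdot,y).
\]
This function is continuous, because $U(\cdot,y)\to g$ and $P_\mu g\to g$ uniformly as $y\to0$ and $\mu\to-\infty$. The $P_\mu$ are uniformly bounded convolutions in $x$. So \eqref{Uest} passes from $U$ to $u$ for $j\in\{0,\dots,n\}\setminus I$.

Let $j\in I\cup N$. We split $U=g+R$, where $R=\sum_{\mu'}f_{\mu'}(\chi_{\mu'}-1)$. On the support of $\psi_\mu$, only the terms $\mu'<\mu+L$ contribute to $R$. Among them, only those with $\mu'\ge\mu-L-1$ contribute to its $y$-derivatives. By the Leibniz rule and Bernstein's inequality,
\[
\|\pd_j^{l_j}(\psi_\mu P_\mu R)\|_{L^1(\R^d)}\lec2^{\lambda\mu}2^{-\mu}\sum_{\mu'<\mu+L}\|f_{\mu'}\|_1 .
\]
For $j=0$ we used that $P_\mu=0$ when $\mu>0$. By \eqref{fmu}, the sum of these bounds over $\mu$ is $\lec T(g)$.

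It remains to treat $\sum_\mu\psi_\mu P_\mu g$. For $j\in N$ we may subtract $g$, which does not depend on $y$. Then \eqref{Theta} gives
\[
\sum_\mu\|\pd_j^{l_j}\psi_\mu\|_1\|P_\mu g-g\|_1\lec\sum_\mu2^{-\kappa\mu}\|P_\mu g-g\|_1\lec T(g).
\]
If $0\in I$, the terms $\mu>0$ here are controlled by $\|g\|_1=T_0(g)$. For $j\in I\setminus\{0\}$, telescoping $S^j_h$ towards large $h$ and using Bernstein's inequality, we get
\[
\sum_\mu2^{\lambda\mu}\|\pd_j^{l_j}P_\mu g\|_1\lec\sum_\mu2^{\lambda\mu}\sum_{\mu'\ge\mu}2^{-\mu'}\|\Theta_{j,\lfloor\mu'/l_j\rfloor}\|_1\lec T_j(g).
\]
For $j=0\in I$ the bound is $\sum_{\mu\le0}2^{\lambda\mu}\|g\|_1\lec T_0(g)$.

All these series in $\mu$ converge boundedly almost everywhere, and the differentiated series converge absolutely in $L^1$. Termwise differentiation in $\mathcal D'(\R^d)$ is therefore justified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
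One half of \eqref{main} is Lemma \ref{lem:direct}. For the other, let $g\in B$. Its convolutions with an approximate identity of compact spectrum converge to $g$ in $B$, by dominated convergence. Hence $g=\sum_{k\ge0}g^{(k)}$ in $B$, where each $g^{(k)}$ has compact spectrum and $T(g^{(k)})\lec2^{-k\max_jp_j}T(g)$. Lemmas \ref{lem:U} and \ref{lem:corner} give extensions $u^{(k)}$ with
\[
\|\pd_j^{l_j}u^{(k)}\|_{p_j}\lec2^{-k}T(g)^{1/p_j}.
\]
Their sum $u$ satisfies $\Tr u=g$ and $E(u)\lec T(g)$.
\end{proof}

\subsection{Linear extension operators}
We test a linear extension on many translates of one bump. This follows H\"ormander's argument \cite{Hor} that translation invariant operators cannot lower the Lebesgue exponent, with random signs in place of invariance.

We need one more inequality. Apply Lemma \ref{lem:direct} with $n=0$, and with $p_i$ in place of $p_0$, to a smooth function $f(y)$. Dilating each $y_a$ so that all terms of the energy are equal, we obtain
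\begin{equation}\label{mult}
|f(0)|^{r_i}\lec\Big(\int|f|^{p_i}\Big)^\kappa\prod_{a\in N}\Big(\int|\pd_a^{l_a}f|^{p_a}\Big)^{1/(l_ap_a)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal E$ be a bounded linear right inverse. Then $E(\mathcal Eg)\le C$ whenever $T(g)\le1$. Put
\[
\gamma=\sum_{j=1}^d\frac1{l_j}+p_0\Big(1-\sum_{j=1}^d\frac1{l_jp_j}\Big).
\]
Fix $i\in\{0,\dots,n\}$, assuming $\gamma\ne0$ if $i=0$. We show that $p_i=p_a$ for all $a\in N$. This suffices: the indices $i\ge1$ give $p_1=\dots=p_d$, and then $\gamma=0$ is \eqref{crit}.

Let $K\ge2$, $M\ge1$ and $\si\in\R$. Take $t=0$ if $i\ge1$, and $t=p_0\si$ if $i=0$. Let $R\subset\R^n$ be a box whose side in direction $i'$ is $h_{i'}(t,\si)$ if $i'=i$, and $Mh_{i'}(t,\si)$ otherwise. Put $e=\omega(t,\si)|R|$. Choose infinitely many disjoint translates $R_k$ of $R$. Fix $0\ne\Psi\in C_c^\infty((0,1)^n)$, and let $\Psi_k$ be its affine copy on $R_k$, multiplied by $2^\si$.

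Let $Z$ be a finite set of indices, $\theta\in\{K,1/K\}$ and $g=\theta\sum_{k\in Z}\pm\Psi_k$. We use the bound $\|\delta^L_{i',\eta}g\|_r\lec\min(\|g\|_r,|\eta|^L\|\pd_{i'}^Lg\|_r)$, the disjointness of the supports, and $s_{i'}<L$. With \eqref{omega} they give
\[
T_{i'}(g)\lec\#Z\,e\,\theta^{r_{i'}}\cdot\begin{cases}1,&i'=i,\\ M^{-s_{i'}r_{i'}},&i'\ne i,\ i'\ge1,\\ 2^{\kappa p_0\si},&i'=0\ne i.\end{cases}
\]
First choose $M$ large in terms of $K$. Then choose $\si$ very negative if $i\ge1$, and $\gamma\si$ very negative if $i=0$. In the latter case $e=M^n2^{\gamma\si}$, so $e$ is as small as we wish in both cases. We obtain
\[
T(g)\le C_1\,\#Z\,e\,\theta^{r_i},\qquad C_1eK^{r_i}\le1,
\]
with $C_1$ independent of $K$.

Let $z_\theta=\lfloor(C_1e\theta^{r_i})^{-1}\rfloor\ge1$, $u_k=\mathcal E\Psi_k$, and
\[
A_{j,k}=\int_{R_k\times\R^{d-n}}|\pd_j^{l_j}u_k|^{p_j}.
\]
If $\#Z=z_\theta$, then $E(\theta\sum_{k\in Z}\pm u_k)\le C$. Average over the signs and apply Jensen's inequality on each $R_k\times\R^{d-n}$. This gives $\sum_{k\in Z}\sum_j\theta^{p_j}A_{j,k}\le C$. Consequently $\sum_j\theta^{p_j}A_{j,k}\le C/z_\theta$ for all but finitely many $k$. Choose $k$ for which this holds with both values of $\theta$. Then
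\begin{equation}\label{small}
A_{j,k}\lec K^{-|p_j-r_i|}e\qquad(0\le j\le d).
\end{equation}

Let $\varphi$ be the affine copy of $|R|^{-1}\pd_i^{2l_i}\Psi$ on $R_k$, and put $f(y)=\int u_k(x,y)\varphi(x)\,dx$. Then $|f(0)|\approx2^\si$. Integration by parts in $x_i$ and H\"older's inequality give
\[
\int|f|^{p_i}\lec2^{p_i\si-t}\frac{A_{i,k}}{|R|},\qquad \int|\pd_a^{l_a}f|^{p_a}\lec\frac{A_{a,k}}{|R|}.
\]
Applying \eqref{mult}, first to mollifications of $u_k$ and then passing to the limit, we find
\[
e\lec A_{i,k}^\kappa\prod_{a\in N}A_{a,k}^{1/(l_ap_a)}.
\]
The exponents on the right are positive and add up to $1$. Insert \eqref{small} and let $K\to\infty$. This forces $p_i=r_i$ and $p_a=r_i$ for all $a\in N$.
\end{proof}

\section{The case of general families of derivatives}\label{sec4}

We return to the notation of Theorem \ref{thm3} and fix $\nu$. For a $\nu$-pair $(i,j)$, let $\delta=w_j-w_i$ and $\rho(b,m)=2^{b+\delta m}$. If $k\cdot(\alpha_i-\alpha_j)=b$, then \eqref{pair} gives
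\begin{equation}\label{weights}
2^{k\cdot\alpha}2^{mw_i}=\rho(b,m)^{\theta-1}2^{k\cdot\alpha_i},\qquad 2^{k\cdot\alpha}2^{mw_j}=\rho(b,m)^\theta2^{k\cdot\alpha_j}.
\end{equation}

\subsection{Trace estimate}

\begin{lem}\label{lem:direct2}
If $u\in\mathcal W$, then $g=\pd_y^\nu u(\cdot,0)$ satisfies $\|g\|_{Y_\nu}\lec\|u\|_{\mathcal W}$.
\end{lem}

\begin{proof}
For $l\le\nu<l'$ and $\tau>0$ we have the elementary inequality
\begin{equation}\label{oneD}
|\varphi^{(\nu)}(0)|\lec\tau^{l-\nu-1}\int_0^\tau|\varphi^{(l)}|+\tau^{l'-\nu-1}\int_0^\tau|\varphi^{(l')}| .
\end{equation}
Take $l=0$, $l'=L$ and $\varphi=u(x,\cdot)$. H\"older's inequality and optimization in $\tau$ show that $\|g\|_{L^{\mathbf r_\nu}}\lec\|u\|_{\mathcal W}$. By Taylor's formula, $g$ is the integral over $0<y<1$ of $u$ and $\pd_y^Lu$ against bounded functions of $y$. So the trace commutes with convolutions in $x$.

For $j\in\mathcal J$ put
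\[
f_j=\Big(\sum_k|2^{k\cdot\alpha_j}\pd_y^{l_j}\Delta_ku|^2\Big)^{1/2},\qquad A^j_m(x)=2^{m(1/q_j-1)}\int_0^{2^m}f_j(x,y)\,dy .
\]
The $k$-th term of $f_j$ has the form $Z_k(\pd_x^{\alpha_j}\pd_y^{l_j}u)$ with $Z_k$ as in Lemma \ref{lem:LP}. Hence $\|f_j\|_{X_j}\lec\|u\|_{\mathcal W}$. By Hardy's inequality, $\|A^j(x)\|_{\ell^{q_j}}\lec\|f_j(x,\cdot)\|_{q_j}$.

Let $(i,j)$ be a $\nu$-pair. Apply \eqref{oneD} to $\Delta_ku(x,\cdot)$, with $l=l_i$, $l'=l_j$ and $\tau=2^m$. Multiply by $2^{k\cdot\alpha}$ and take the $\ell^2$ norm over the block in \eqref{ab}. Minkowski's inequality and \eqref{weights} give
\[
a_b(x)\lec\rho(b,m)^{\theta-1}A^i_m(x)+\rho(b,m)^\theta A^j_m(x).
\]
By Lemma \ref{lem:seq}(i),
\[
\|(a_b(x))_b\|_{\ell^q}\lec\|f_i(x,\cdot)\|_{q_i}^\theta\|f_j(x,\cdot)\|_{q_j}^{1-\theta}.
\]
H\"older's inequality in $L^\bp$ yields $[g]^\nu_{ij}\lec\|u\|_{\mathcal W}$.
\end{proof}

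\subsection{Extension estimate}
Let $g\in Y_\nu$. We shall continue the piece $\Delta_kg(x)$ to a depth $2^{\mu_k(x)}$. For a family $\mu=(\mu_k)_{k\in\Z^n}$ of measurable integer valued functions and $j\in\mathcal J$, define the cost
\[
\mathcal C_j(\mu)=\bigg\|\bigg(2^{-mw_j}\Big(\sum_{k:\,w_j\mu_k\le w_jm}|2^{k\cdot\alpha_j}\Delta_kg|^2\Big)^{1/2}\bigg)_{m\in\Z}\bigg\|_{L^{\bp_j}(\R^n;\ell^{q_j})}.
\]
Let $\mathcal C'_j(\mu)$ be the same expression with the inner sum taken over $\mu_k=m$. Since $w_j\ne0$, Young's inequality for sequences gives $\mathcal C'_j\le\mathcal C_j\lec\mathcal C'_j$.

\begin{lem}\label{lem:pair}
For each $\nu$-pair $(i,j)$ there is a family $\mu^{ij}$ with $\mathcal C_i(\mu^{ij})+\mathcal C_j(\mu^{ij})\lec[g]^\nu_{ij}$.
\end{lem}

\begin{proof}
We may assume $[g]_{ij}^\nu=1$. Let $\Phi_0(x)=\|(a_b(x))_b\|_{\ell^q}$, and let $\Phi_s$ be the mixed norm of $\Phi_0$ in the variables $x_1,\dots,x_s$. Thus $\Phi_n=1$. With the convention $0/0=0$, put
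\[
F_i=\prod_{s=1}^n\Big(\frac{\Phi_{s-1}}{\Phi_s}\Big)^{(\bp)_s/(\bp_i)_s},\qquad F_j=\prod_{s=1}^n\Big(\frac{\Phi_{s-1}}{\Phi_s}\Big)^{(\bp)_s/(\bp_j)_s}.
\]
Then $\Phi_0=F_i^\theta F_j^{1-\theta}$ a.e. Integrating one variable at a time shows that $\|F_i\|_{L^{\bp_i}}\le1$ and $\|F_j\|_{L^{\bp_j}}\le1$.

Where $0<\Phi_0(x)<\infty$, apply Lemma \ref{lem:seq}(ii) with $F_i(x)$ and $F_j(x)$. Set $\mu^{ij}_k(x)=\mu(b)$ for $k\cdot(\alpha_i-\alpha_j)=b$. Elsewhere set $\mu_k^{ij}=0$. The formula for $\mu(b)$ is measurable in $x$. By \eqref{weights}, the $m$-th entries in $\mathcal C'_i$ and $\mathcal C'_j$ are at most
\[
\sum_{b:\,\mu(b)=m}\rho_b^{1-\theta}a_b\qquad\text{and}\qquad\sum_{b:\,\mu(b)=m}\rho_b^{-\theta}a_b .
\]
These sums have boundedly many terms. So their norms in $\ell^{q_i}$ and $\ell^{q_j}$ are $\lec F_i(x)$ and $\lec F_j(x)$, respectively.
\end{proof}

\begin{lem}\label{lem:all}
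There is one family $\mu$ with $\mathcal C_j(\mu)\lec\|g\|_{Y_\nu}$ for all $j\in\mathcal J$.
\end{lem}

\begin{proof}
Define
\begin{equation}\label{minmax}
\mu_k=\min_{i:\,w_i<0}\ \max_{j:\,w_j>0}\ \mu_k^{ij}.
\end{equation}
Let $w_i<0$. If $\mu_k\ge m$, then $\mu_k^{ij}\ge m$ for some $j$. Hence $\mathcal C_i(\mu)\le\sum_j\mathcal C_i(\mu^{ij})$. Let $w_j>0$. If $\mu_k\le m$, then $\mu^{ij}_k\le m$ for some $i$. Hence $\mathcal C_j(\mu)\le\sum_i\mathcal C_j(\mu^{ij})$. Now apply Lemma \ref{lem:pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Boundedness is Lemma \ref{lem:direct2}. For the extension, take $g\in Y_\nu$ and $\mu$ from Lemma \ref{lem:all}. With $\chi$ as in Section \ref{sec3}, put
\[
\varphi_k(x,y)=\Delta_kg(x)\,\frac{y^\nu}{\nu!}\,\chi\big(2^{-\mu_k(x)}y\big),\qquad u=\sum_{k\in\Z^n}\tilde\Delta_k\varphi_k .
\]
For $j\in\mathcal J$ we have
\[
\Big(\sum_k|2^{k\cdot\alpha_j}\pd_y^{l_j}\varphi_k|^2\Big)^{1/2}\lec\sum_m2^{m(\nu-l_j)}\one_{(0,2^m)}(y)\Big(\sum_{\mu_k=m}|2^{k\cdot\alpha_j}\Delta_kg|^2\Big)^{1/2}.
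\]
By \eqref{hardy}, the $X_j$ norm of the right side is $\lec\mathcal C'_j(\mu)$. The $x$-derivatives fall on $\tilde\Delta_k$, and $2^{-k\cdot\alpha_j}\pd_x^{\alpha_j}\tilde\Delta_k$ is of the form $Z_k$. Lemma \ref{lem:LP} therefore gives $\|u\|_{\mathcal W}\lec\|g\|_{Y_\nu}$. The same estimate for the tails, with dominated convergence, shows that the series converges in $\mathcal W$.

The normal derivative of order $\nu'<L$ of $\tilde\Delta_k\varphi_k$ at $y=0$ is $\Delta_kg$ if $\nu'=\nu$, and $0$ otherwise. Since $\sum_k\Delta_kg=g$ in $L^{\mathbf r_\nu}$, the function $u$ has $\nu$-th trace $g$, and its other traces vanish. Adding the extensions of $g_0,\dots,g_{L-1}$ proves the theorem.
\end{proof}

\end{document}
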